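# The Threshold for Self-Testing the Singlet with the CHSH Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large violation of the CHSH inequality certifies that an unknown state can be mapped, by local operations, close to a maximally entangled pair of qubits. The best known guarantee, which dates from 2016, is nontrivial for CHSH values above 2.1058, and it has been an open question whether any choice of local operations does better. We show that one does, and that every CHSH value above 2.08 gives a nontrivial guarantee. We also construct a state with CHSH value above 2.072 from which nothing nontrivial can be extracted, improving on the previous record of about 2.05. Thus the decimal expansion of the threshold begins 2.07. The same arguments determine the optimal fidelity to within 0.0053 at every CHSH value.

## 1 Introduction

Self-testing is the certification of a quantum system from the statistics of untrusted measurements (Šupić and Bowles, 2020). Its basic instance is the certification of a maximally entangled pair of qubits, or singlet, by the inequality of Clauser et al. (1969). No experiment violates this inequality maximally, so one needs to know how much a partial violation certifies.

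Let $\rho$ be a state on $\mathcal H_A\otimes\mathcal H_B$, where the two spaces have arbitrary finite dimensions. Let $A_0,A_1$ and $B_0,B_1$ be Hermitian operators of norm at most one on $\mathcal H_A$ and $\mathcal H_B$, respectively. The CHSH value is $\operatorname{tr}(\rho\mathcal B)$, where
$$
\mathcal B=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1).
$$
It is at most $2$ for separable states and at most $2\sqrt2$ in general.

Let $\Phi$ be the projection onto a maximally entangled state of two qubits. The *extractability* of $\rho$ (Bardyn et al., 2009; Kaniewski, 2016) is
$$
\Xi(\rho)=\max_{\Lambda_A,\Lambda_B}\operatorname{tr}\big[\Phi\,(\Lambda_A\otimes\Lambda_B)(\rho)\big],
$$
where $\Lambda_A$ and $\Lambda_B$ range over channels with qubit output. It does not depend on the choice of $\Phi$. It is always at least $1/2$, because the parties can discard $\rho$ and prepare a product state.

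For $\beta\in[2,2\sqrt2]$, let $\Xi_*(\beta)$ be the infimum of $\Xi(\rho)$ over all states that attain a CHSH value of at least $\beta$ with some observables. The *self-testing threshold* is
$$
\beta_*=\inf\{\beta:\ \Xi_*(\beta)>1/2\}.
$$
Bounds on $\Xi_*$ are conveniently described using the line through $(b,1/2)$ and $(2\sqrt2,1)$,
$$
\ell_b(\beta)=\frac12+\frac{\beta-b}{2(2\sqrt2-b)}.
$$

The fact that $\Xi_*(2\sqrt2)=1$ goes back to Summers and Werner (1987) and Popescu and Rohrlich (1992). Robust versions were given by McKague et al. (2012) and Bancal et al. (2015), among others. The strongest is due to Kaniewski (2016), who shows that $\Xi_*\ge\ell_b$ for
$$
b=\frac{16+14\sqrt2}{17}=2.1058\ldots.
$$
This bound remains the one used in applications (see, e.g., Salek and Hayashi, 2026). Valcarce et al. (2022) obtain better guarantees from more detailed statistics, but recover the same threshold for the CHSH value itself.

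There are also results in the opposite direction. Coopmans et al. (2019) construct a state with extractability $1/2$ and CHSH value about $2.0014$, so that $\beta_*>2$. Valcarce et al. (2020) raise this value to about $2.05$. They point out that a threshold close to the local bound would require better extraction channels than Kaniewski's.

The analogous problem for GHZ states of three or more parties is better understood, and optimal bounds are available (Kaniewski, 2016; Jha et al., 2026; Kreindel and Zabokritskiy, 2026; see also Cao et al., 2026). For two parties, however, the following question has remained open: is Kaniewski's bound optimal, and if not, where between $2.05$ and $2.11$ does the threshold lie?

We show that the bound is not optimal, and we find the first two decimals of the threshold. Specifically, we prove that, for every $\beta\in[2,2\sqrt2]$,
$$
\max\{1/2,\ \ell_{2.08}(\beta)\}\ \le\ \Xi_*(\beta)\ \le\ \max\{1/2,\ \ell_{2.072}(\beta)\}. \tag{1}
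$$
It follows that (i) $2.072\le\beta_*\le2.08$, and in fact both inequalities are strict; (ii) Kaniewski's line lies strictly below $\Xi_*$ at every $\beta<2\sqrt2$; (iii) CHSH values between $2.08$ and $2.1058$, for which no guarantee was known, do certify a nontrivial fidelity; and (iv) $\Xi_*$ is determined to within $0.0053$ everywhere. We do not obtain the exact value of $\beta_*$.

Section 2 collects some facts about pairs of observables and qubit channels. Section 3 reduces lower bounds on $\Xi_*$ to two scalar inequalities. A slightly sharper form of (1) is stated and proved in Section 4, and Section 5 describes what is left open. The appendices contain the proof of one lemma on channels and a finite numerical verification.

## 2 Preliminary Theory of Observables and Channels

Let $X,Y,Z$ be the Pauli matrices, let $\sigma=(X,Y,Z)$, and let $E=|0\rangle\langle1|=(X+iY)/2$. For real matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Frobenius inner product and norm.

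We start with a standard consequence of the theory of two projections.

**Lemma 2.1.** Let $A_0,A_1$ be Hermitian operators of norm at most one on a finite-dimensional space. They are compressions of a pair of block-diagonal operators on a finite direct sum of copies of $\mathbb C^2$, such that, on each block, the pair has the form
$$
cX+\epsilon sY,\qquad cY+\epsilon sX, \tag{2}
$$
with $c\in[1/\sqrt2,1]$, $s=\sqrt{1-c^2}$, and $\epsilon\in\{-1,1\}$.

*Proof.* Each $A_j$ is the upper left corner of the Hermitian involution
$$
\begin{pmatrix}A_j&(I-A_j^2)^{1/2}\\ (I-A_j^2)^{1/2}&-A_j\end{pmatrix}.
$$
By Jordan's lemma (Jordan, 1875; Halmos, 1969), a space carrying two Hermitian involutions is an orthogonal sum of irreducible common invariant subspaces of dimension one or two. To each one-dimensional subspace, adjoin a new one on which both signs are reversed.

On every block, the two operators are now of the form $a_0\cdot\sigma$ and $a_1\cdot\sigma$ with unit vectors $a_0,a_1$. Choose $c$ and $\epsilon$ so that $2\epsilon cs=a_0\cdot a_1$. A change of basis then gives (2). ∎

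A qubit channel $\Lambda$ acts on Bloch vectors by an affine map $w\mapsto t+Mw$. We call $t$ its *shift*, and call $\Lambda$ *unital* if $t=0$. The next lemma says that a shift must be paid for by a contraction. It is proved in Appendix A.

**Lemma 2.2.** If $a,b\in\mathbb R^3$ are orthonormal, then
$$
|Ma|^2+|Mb|^2\le2(1-|t|).
$$
Moreover, $\|M\|^2\le3(1-|t|)$.

Our extraction channels are built from the two-parameter family of Ruskai et al. (2002). For $0\le z\le x\le1$, put
$$
p=\frac{x+z}2,\qquad m=\frac{x-z}2,\qquad y=xz,\qquad \tau=\sqrt{(1-x^2)(1-z^2)}. \tag{3}
$$
Say that a quadruple $(p,m,y,\tau)$ is *admissible* if it is a convex combination of quadruples of the form (3).

**Lemma 2.3.** Let $(p,m,y,\tau)$ be admissible and let $\epsilon,\nu\in\{-1,1\}$. There is a qubit channel whose adjoint satisfies
$$
\Lambda^\dagger(E)=pE+i\epsilon mE^\dagger,\qquad \Lambda^\dagger(Z)=yZ+\nu\tau I. \tag{4}
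$$

*Proof.* By convexity, we may assume (3). Choose angles $\phi,\psi$ with $\psi-\phi=\arccos x$ and $\psi+\phi=\arccos z$. Let $R=(X+\epsilon Y)/\sqrt2$, and take the Kraus operators
$$
\operatorname{diag}(\cos\phi,\cos\psi)\qquad\text{and}\qquad R\,\operatorname{diag}(\sin\phi,\sin\psi).
$$
Since $RER=i\epsilon E^\dagger$ and $RZR=-Z$,
$$
\Lambda^\dagger(E)=\cos\phi\cos\psi\,E+i\epsilon\sin\phi\sin\psi\,E^\dagger,\qquad
\Lambda^\dagger(Z)=\operatorname{diag}(\cos2\phi,-\cos2\psi).
$$
This is (4) with $\nu=1$. Exchanging $\phi$ and $\psi$ gives $\nu=-1$. ∎

## 3 Basic Properties of Blockwise Extraction

### 3.1 Extraction channels

We use Kaniewski's (2016) method, in which each party applies a qubit channel on each block and the fidelity is bounded through an operator inequality. His channels are dephasing channels. Ours also have a shift along the $Z$ axis, which is perpendicular to the plane of the observables (2).

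Suppose that an admissible quadruple has been assigned to each $c\in[1/\sqrt2,1]$. Write
$$
\xi(c)=\big(c,\ \sqrt{1-c^2},\ p(c),\ m(c),\ y(c),\ \tau(c)\big).
$$
Each party then proceeds as follows.

**Algorithm 1** (Extraction with sign $\nu\in\{-1,1\}$).

1. Embed the local system in the direct sum given by Lemma 2.1.
2. Measure which block it lies in, and let $(c,\epsilon)$ be the parameters of that block.
3. Apply the channel (4), with the quadruple assigned to $c$ and the signs $\epsilon$ and $\nu$.

Both parties use the same $\nu$. We will bound the average of the two resulting fidelities. One of the two signs does at least as well as the average, so no shared randomness is needed.

### 3.2 Reduction to scalar inequalities

Fix $L>0$. For $\xi=(c,s,p,m,y,\tau)$ and $\xi'=(c',s',p',m',y',\tau')$ in $\mathbb R^6$, define
$$
\begin{aligned}
D_+(\xi,\xi')&=L-3+\tau\tau'+yy'-\sqrt{(Lcc'-2pp')^2+(Lss'-2mm')^2},\\
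D_-(\xi,\xi')&=L-3+\tau\tau'-yy'-\sqrt{(Lcs'-2pm')^2+(Lsc'-2mp')^2}.
\end{aligned} \tag{5}
$$
Both functions are symmetric. Each is concave in one argument when the other is fixed, being an affine function minus the norm of an affine function.

**Proposition 3.1.** Suppose that $D_\pm(\xi(c),\xi(c'))\ge0$ for all $c,c'\in[1/\sqrt2,1]$. Then
$$
\Xi_*(\beta)\ge1-\frac L4\Big(1-\frac{\beta}{2\sqrt2}\Big).
$$

*Proof.* The embedding in Lemma 2.1 is local and preserves the CHSH value, so we may assume that the observables are block diagonal. Let $\zeta=e^{-i\pi/4}$, and take
$$
\Phi=\tfrac14(I+Z\otimes Z)+\tfrac12(\zeta\,E\otimes E+\text{h.c.}),
$$
the projection onto $(\zeta|00\rangle+|11\rangle)/\sqrt2$. Let $K$ be the average over $\nu$ of $(\Lambda_A^\dagger\otimes\Lambda_B^\dagger)(\Phi)$ for the channels of Algorithm 1, and let $W=\mathcal B/(2\sqrt2)$. Since $\Xi(\rho)\ge\operatorname{tr}(\rho K)$, it suffices to show that
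$$
\Delta=4K+(L-4)I-LW
$$
is positive semidefinite.

Both $K$ and $W$ are block diagonal. Fix a pair of blocks, and use primes for the second party. By (2), $A_0+iA_1=2(cE+i\epsilon sE^\dagger)$. Also, $\mathcal B$ is the Hermitian part of $(1-i)(A_0+iA_1)\otimes(B_0+iB_1)$. Hence
$$
W=\zeta\,(cE+i\epsilon sE^\dagger)\otimes(c'E+i\epsilon's'E^\dagger)+\text{h.c.}
$$
Averaging over $\nu$ removes the terms in $Z\otimes I$ and $I\otimes Z$, so (4) gives
$$
4K=(1+\tau\tau')I+yy'\,Z\otimes Z+2\big[\zeta\,(pE+i\epsilon mE^\dagger)\otimes(p'E+i\epsilon'm'E^\dagger)+\text{h.c.}\big].
$$

Thus $\Delta$ preserves the spans of $\{|00\rangle,|11\rangle\}$ and $\{|01\rangle,|10\rangle\}$. Its diagonal entries equal $L-3+\tau\tau'+yy'$ on the first span and $L-3+\tau\tau'-yy'$ on the second. Using $\bar\zeta=i\zeta$, we find that its off-diagonal entries are
$$
\begin{aligned}
\langle00|\Delta|11\rangle&=-\zeta\big[(Lcc'-2pp')-i\epsilon\epsilon'(Lss'-2mm')\big],\\
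\langle01|\Delta|10\rangle&=-i\epsilon'\zeta\big[(Lcs'-2pm')-i\epsilon\epsilon'(Lsc'-2mp')\big].
\end{aligned}
$$
The smallest eigenvalues on the two spans are therefore $D_+$ and $D_-$, which are non-negative by assumption. ∎

## 4 Quantitative Relationship between $\beta$ and $\Xi_*$

### 4.1 Main result

Let $\kappa=1-1/\sqrt2$, and define
$$
\beta_-=2+(2\sqrt2-2)\,\frac{0.48\,\kappa}{1+2.08\,\kappa}=2.07237\ldots,\qquad
\beta_+=2\sqrt2\Big(1-\frac2{7.558}\Big)=2.07996\ldots.
$$

**Theorem 4.1.** For every $\beta\in[2,2\sqrt2]$,
$$
\max\{1/2,\ \ell_{\beta_+}(\beta)\}\ \le\ \Xi_*(\beta)\ \le\ \max\{1/2,\ \ell_{\beta_-}(\beta)\}.
$$
In particular, $\beta_-\le\beta_*\le\beta_+$.

The lower bound is proved in Section 4.2 and the upper bound in Section 4.3. Since $\ell_b(\beta)$ is non-increasing in $b$, the theorem implies (1).

**Example 4.2.** At $\beta=2.4$, the lines $\ell_{2.1058}$ and $\ell_{2.05}$ place $\Xi_*$ between $0.703$ and $0.725$. Theorem 4.1 places it between $0.713$ and $0.717$. At $\beta=2.1$, it was not known whether $\Xi_*$ exceeds $1/2$. Theorem 4.1 places it between $0.513$ and $0.519$.

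**Remark 4.3.** The improvement in the lower bound comes from the term $\tau\tau'$ in (5). When both parties have commuting observables, the extracted states may be poorly aligned within the $XY$ plane. A common shift out of that plane increases their overlap. Remark 4.8 shows that some non-unital channel is necessary.

### 4.2 Proof of the lower bound

Throughout this subsection, $L=7.558$, so that the bound in Proposition 3.1 is $\ell_{\beta_+}$. We will use concavity to reduce the hypothesis of that proposition to finitely many inequalities.

Define $\xi_i=(c_i,s_i,p_i,m_i,y_i,\tau_i)$, $i=0,\dots,7$, by Table 1, where $(p_i,m_i,y_i,\tau_i)$ is obtained from $(x_i,z_i)$ by (3). The last column of the table is rounded, and all other entries are exact.

**Table 1.** The eight nodes.

| $i$ | $c_i$ | $s_i$ | $x_i$ | $z_i$ | $p_i$ | $m_i$ | $y_i$ | $\tau_i$ |
|---|---|---|---|---|---|---|---|---|
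| 0 | 1 | 0 | 1 | 1 | 1 | 0 | 1 | 0 |
| 1 | 0.955 | 0.3 | 0.914 | 0.914 | 0.914 | 0 | 0.835396 | 0.164604 |
| 2 | 0.9218 | 0.3912 | 0.893 | 0.801 | 0.847 | 0.046 | 0.715293 | 0.269433 |
| 3 | 0.8763 | 0.4846 | 0.860 | 0.648 | 0.754 | 0.106 | 0.55728 | 0.388661 |
| 4 | 0.826 | 0.5654 | 0.852 | 0.450 | 0.651 | 0.201 | 0.3834 | 0.467538 |
| 5 | 0.778 | 0.6294 | 0.849 | 0.256 | 0.5525 | 0.2965 | 0.217344 | 0.510785 |
| 6 | 0.731 | 0.6833 | 0.826 | 0.085 | 0.4555 | 0.3705 | 0.07021 | 0.561630 |
| 7 | $1/\sqrt2$ | $1/\sqrt2$ | 0.830 | 0 | 0.415 | 0.415 | 0 | 0.557763 |

The following lemma is a direct evaluation of (5). All of the values are listed in Appendix B.

**Lemma 4.4.** For $0\le i,j\le7$, we have $D_\pm(\xi_i,\xi_j)\ge0$ and $D_-(\xi_0,\xi_j)\ge0.04$.

Let $p(c),m(c),y(c),\tau(c)$ be the piecewise linear functions that take the values $p_i,m_i,y_i,\tau_i$ at $c_i$. Each resulting quadruple is admissible, and this defines $\xi(c)$.

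Let $\mathcal K$ consist of the eight nodes and all the points $\xi(c)$. Every element of $\mathcal K$ satisfies
$$
c\ge\tfrac1{\sqrt2},\qquad 0\le p\le c,\qquad 0\le m\le s\le\tfrac1{\sqrt2},\qquad y,\tau\ge0,\qquad y+\tau\le1,\qquad\tau\le0.57. \tag{6}
$$
Indeed, these inequalities hold at the nodes, even with $s_i$ replaced by $\sqrt{1-c_i^2}$, and $\sqrt{1-c^2}$ is concave.

For $1\le i\le6$, the points $(c_i,s_i)$ and $(c_{i+1},s_{i+1})$ lie on or above the $i$th of the lines
$$
\begin{gathered}
140c+51s=149,\qquad 80c+39s=89,\qquad 45c+28s=53,\\
4c+3s=5,\qquad 55c+48s=73,\qquad c+s=\sqrt2.
\end{gathered}
$$
Each of these lines is tangent to the unit circle. For $c\in[c_{i+1},c_i]$, let $\bar\xi(c)$ be the convex combination of $\xi_i$ and $\xi_{i+1}$ whose first coordinate is $c$. It differs from $\xi(c)$ only in its second coordinate $\bar s(c)$, and the tangent lines show that
$$
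\bar s(c)\ge\sqrt{1-c^2}\qquad\text{for } c\le c_1. \tag{7}
$$

We will also need the bound
$$
D_-(\xi_0,\xi')=L-3-y'-Ls'+2m'\ \ge\ 0.04\qquad\text{for }\xi'\in\mathcal K. \tag{8}
$$
At the nodes, this is part of Lemma 4.4. For $\xi(c')$ with $c'\le c_1$, it follows by linearity and (7). For $c'\ge c_1$, it holds because $y'\le1$ and $s'\le0.3$.

**Lemma 4.5.** Let $\xi'\in\mathcal K$, and suppose that $D_\pm(\xi_i,\xi')\ge0$ for $i=0,\dots,7$. Then $D_\pm(\xi(c),\xi')\ge0$ for every $c\in[1/\sqrt2,1]$.

*Proof.* First let $c\le c_1$. By (6), the four quantities that are squared in (5) are non-negative at $(\xi(c),\xi')$. Increasing $s$ therefore cannot increase $D_\pm$. By (7) and concavity,
$$
D_\pm(\xi(c),\xi')\ge D_\pm(\bar\xi(c),\xi')\ge0.
$$

Now let $c=1-\lambda(1-c_1)$ with $\lambda\in[0,1]$. Then $m(c)=0$, and
$$
s^2\le2(1-c)=\lambda s_1^2.
$$
Fix a sign, and write the corresponding line of (5) as $T-\sqrt{P^2+Q^2}$, with $P$ and $Q$ in the order displayed there. Then $T$ and $P$ do not involve $s$ and are affine in $\lambda$, while $Q$ is a constant multiple of $s$. Put $G=T-P$ and $H=T+P$. Use the subscripts $0$ and $1$ for values at $\xi_0$ and $\xi_1$.

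By assumption, $G_0,H_0,G_1,H_1\ge0$ and $G_1H_1\ge Q_1^2$. Moreover, $Q^2\le\lambda Q_1^2$ and
$$
T^2-P^2=GH\ge\lambda(1-\lambda)(G_0H_1+G_1H_0)+\lambda^2G_1H_1.
$$
Since $T\ge0$, it suffices to show that $G_0H_1+G_1H_0\ge G_1H_1$, that is,
$$
G_1(H_1-H_0)\le G_0H_1. \tag{9}
$$
Note that $\tau_1=1-y_1<0.165$, that $L(1-c_1)=0.34011$, and that $2(1-p_1)=0.172$.

For $D_+$, (6) gives
$$
H_0-H_1=\tau_1(y'-\tau')+0.34011\,c'-0.172\,p'\ \ge\ -0.165\times0.57+0.168\times0.707\ >\ 0,
$$
so (9) holds.

For $D_-$, (6) gives
$$
T_1-T_0=\tau_1(y'+\tau')\le0.165,\qquad 0\le P_0-P_1=0.34011\,s'-0.172\,m'\le0.241.
$$
Hence $H_1-H_0\le0.165$ and $G_1\le G_0+0.406$. By (8), $G_0\ge0.04$, so $G_1\le12G_0$. Finally, $H_1\ge T_1\ge L-4>3$. Thus
$$
G_1(H_1-H_0)\le1.98\,G_0\le G_0H_1,
$$
and (9) holds again. ∎

*Proof of the lower bound in Theorem 4.1.* Lemmas 4.4 and 4.5, applied with $\xi'=\xi_j$, show that $D_\pm(\xi(c),\xi_j)\ge0$ for all $c$ and $j$. By symmetry, every $\xi'=\xi(c')$ then satisfies the hypothesis of Lemma 4.5. A second application of that lemma gives $D_\pm(\xi(c),\xi(c'))\ge0$ for all $c$ and $c'$. Proposition 3.1 completes the proof. ∎

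### 4.3 Proof of the upper bound

Following Coopmans et al. (2019) and Valcarce et al. (2020), we give each party one block with ideal observables and two blocks with commuting observables. We make the outcomes on the commuting blocks uniformly random, and choose the weights so that the fidelity is governed by a positive semidefinite form.

Let $\sigma'=(X,-Y,Z)$, and express the second party's Bloch vectors in terms of $\sigma'$. This is an orthogonal change of coordinates, so Lemma 2.2 still applies. In this subsection, take
$$
\Phi=\tfrac14\Big(I+\sum_{i=1}^3\sigma_i\otimes\sigma_i'\Big).
$$
A product state with Bloch vectors $w,w'$ has fidelity $(1+w\cdot w')/4$ with $\Phi$. Put
$$
a_0=(1,0,0),\qquad a_1=(0,1,0),\qquad b_0=\tfrac1{\sqrt2}(1,1,0),\qquad b_1=\tfrac1{\sqrt2}(1,-1,0),
$$
so that $b_j\cdot a_k=(-1)^{jk}/\sqrt2$.

Each party holds three copies of $\mathbb C^2$ in direct sum, labeled $*$, $0$ and $1$. On block $*$, let $A_k=a_k\cdot\sigma$ and $B_j=b_j\cdot\sigma'$. Block $j\in\{0,1\}$ has an orthonormal basis indexed by $r\in\{-1,1\}$, with rank-one projections $\Pi_{j,r}$. On the range of $\Pi_{j,r}$, the party's two observables equal $r$ and $(-1)^jr$.

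Let $\rho_0$ be $\Phi$ on the blocks $(*,*)$. With qubit states placed in block $*$, define
$$
\begin{aligned}
\rho_1&=\frac14\sum_{j,r}\Pi_{j,r}\otimes\frac{I+r\,b_j\cdot\sigma'}2,\\
\rho_2&=\frac14\sum_{k,r}\frac{I+r\,a_k\cdot\sigma}2\otimes\Pi_{k,r},\\
\rho_3&=\frac18\sum_{j,k,r}\Pi_{j,r}\otimes\Pi_{k,(-1)^{jk}r}.
\end{aligned}
$$
The CHSH value of $\rho_0$ is $2\sqrt2$. When the first party is in the state $\Pi_{j,r}$, the operator $\mathcal B$ reduces to $2rB_j$. When the second party is in the state $\Pi_{k,r}$, it reduces to $2rA_k$. Hence $\rho_1,\rho_2,\rho_3$ all have CHSH value $2$, and
$$
\rho_*=\frac{0.48\,\kappa\,\rho_0+0.8\,\kappa\,(\rho_1+\rho_2)+\rho_3}{1+2.08\,\kappa}
$$
has CHSH value $\beta_-$.

Consider an arbitrary extraction channel for the first party. On block $*$, it acts by $w\mapsto t+Mw$. It sends $\Pi_{j,r}$ to a state whose Bloch vector can be written as $t_j+rv_j$. Averaging over $r$ shows that $|t_j|^2+|v_j|^2\le1$. Put
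$$
u=\tfrac12(t_0+t_1),\qquad V=v_0b_0^{\mathsf T}+v_1b_1^{\mathsf T}.
$$
Define $t',M',u',V'$ in the same way for the second party, with $a_0,a_1$ in place of $b_0,b_1$.

**Lemma 4.6.** The fidelities $F_i$ extracted from the states $\rho_i$ satisfy
$$
\begin{aligned}
4F_0-1&=t\cdot t'+\langle M,M'\rangle, &\qquad 4F_1-1&=u\cdot t'+\tfrac12\langle V,M'\rangle,\\
4F_2-1&=t\cdot u'+\tfrac12\langle M,V'\rangle, & 4F_3-1&=u\cdot u'+\tfrac{\sqrt2}4\langle V,V'\rangle.
\end{aligned}
$$

*Proof.* The first identity follows by applying the two channels to each term of $\Phi$. For the second, average $(t_j+rv_j)\cdot(t'+rM'b_j)$ over $j$ and $r$. The third is obtained in the same way. For the fourth, averaging gives
$$
u\cdot u'+\frac14\sum_{j,k}(-1)^{jk}\,v_j\cdot v_k',
$$
and $\langle V,V'\rangle=\sum_{j,k}(b_j\cdot a_k)\,v_j\cdot v_k'$. ∎

**Proposition 4.7.** $\Xi(\rho_*)=1/2$.

*Proof.* Write $\eta=(t,u,M,V)$ and $\eta'=(t',u',M',V')$. By Lemma 4.6, the fidelity $F$ extracted from $\rho_*$ satisfies
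$$
(1+2.08\,\kappa)(4F-1)=\Gamma(\eta,\eta'),
$$
where $\Gamma$ is the symmetric bilinear form whose coefficient matrices on $(t,u)$ and on $(M,V)$ are
$$
\begin{pmatrix}0.48\kappa&0.8\kappa\\0.8\kappa&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0.48\kappa&0.4\kappa\\0.4\kappa&\sqrt2/4\end{pmatrix}.
$$
Both matrices are positive definite, so $2\Gamma(\eta,\eta')\le\Gamma(\eta,\eta)+\Gamma(\eta',\eta')$. It suffices to show that $\Gamma(\eta,\eta)\le1+2.08\,\kappa$, since the argument for $\eta'$ is identical.

Define $q,h\in[0,1]$ by $|t|=1-q^2$ and $\|V\|^2=|v_0|^2+|v_1|^2=2h^2$. Then $|u|^2\le1-h^2$, and hence
$$
t\cdot u\le(1-q^2)(1-h^2/2),\qquad |u|^2+\tfrac{\sqrt2}4\|V\|^2\le1-\kappa h^2.
$$
By Lemma 2.2 and the Cauchy–Schwarz inequality,
$$
|t|^2+\|M\|^2\le1+q^2+q^4,\qquad \langle V,M\rangle=\sum_jv_j\cdot Mb_j\le2hq.
$$
Combining these four bounds gives
$$
\begin{aligned}
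\frac{\Gamma(\eta,\eta)-(1+2.08\,\kappa)}{\kappa}
&\le0.48(q^2+q^4)+1.6\big[(1-q^2)(1-h^2/2)-1\big]+1.6\,hq-h^2\\
&=-(h-0.8\,q)^2-(1-q^2)(0.48\,q^2+0.8\,h^2)\\
&\le0.
\end{aligned}
$$
Thus $F\le1/2$ for every pair of channels. ∎

*Proof of the upper bound in Theorem 4.1.* For $\beta\le\beta_-$, the bound follows from Proposition 4.7. For larger $\beta$, choose $\lambda$ so that $\lambda\rho_0+(1-\lambda)\rho_*$ has CHSH value $\beta$. The function $\Xi$ is convex, being a maximum of linear functions. This mixture therefore has extractability at most $\lambda+(1-\lambda)/2=\ell_{\beta_-}(\beta)$. ∎

**Remark 4.8.** Suppose that the extraction channels are required to be unital on each block. Then $u=u'=0$, and Lemma 4.6 gives $F_3\le(2+\sqrt2)/8$. This is the value of Kaniewski's line at $\beta=2$. On mixtures of $\rho_0$ and $\rho_3$, such channels therefore cannot do better than that line at any CHSH value.

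## 5 Final Remarks

Theorem 4.1 shows that the threshold is neither of the two values suggested by earlier work. It lies in an interval of length less than $0.008$, compared with about $0.056$ before. By Remark 4.8, no refinement of dephasing channels could have lowered the upper end of that interval.

Two questions remain. The first is the exact value of $\beta_*$, and we do not claim that either $\beta_-$ or $\beta_+$ is sharp. The nodes in Table 1 were chosen to keep the verification short, and a finer polygon may lower $\beta_+$. The state $\rho_*$ uses only ideal and commuting observables, and intermediate angles may raise $\beta_-$. The second question is whether $\Xi_*$ is affine on $[\beta_*,2\sqrt2]$, as it is in the multipartite problem. Theorem 4.1 confines it between two nearby lines but does not decide this.

## Appendix A. Proof of Lemma 2.2

Choose the input basis so that $(a+ib)\cdot\sigma/2=E$. Then $N=\Lambda(E)=(Ma+iMb)\cdot\sigma/2$ is traceless, and
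$$
\operatorname{tr}(N^\dagger N)=\tfrac12\big(|Ma|^2+|Mb|^2\big).
$$
Choose the output basis so that $\Lambda(I)=I+|t|Z$. Let $\omega_k=\Lambda(|k\rangle\langle k|)$ and $\alpha_k=\langle1|\omega_k|1\rangle$ for $k=0,1$. Then $\alpha_0+\alpha_1=1-|t|$.

Complete positivity gives
$$
\begin{pmatrix}\omega_0&N\\N^\dagger&\omega_1\end{pmatrix}\ge0,
$$
so $|N_{jk}|^2\le(\omega_0)_{jj}(\omega_1)_{kk}$. Since $N_{00}=-N_{11}$,
$$
\operatorname{tr}(N^\dagger N)\le2\alpha_0\alpha_1+(1-\alpha_0)\alpha_1+\alpha_0(1-\alpha_1)=1-|t|.
$$
This is the first assertion. Summing it over the three pairs of vectors in an orthonormal basis gives the second. ∎

## Appendix B. Proof of Lemma 4.4

By symmetry, only $i\le j$ needs to be considered. We have exactly
$$
D_+(\xi_0,\xi_0)=(L-2)-(L-2)=0.
$$
Tables 2 and 3 give all the values obtained by substituting Table 1 into (5) with $L=7.558$, multiplied by $10^4$ and rounded to integers. Every other entry is at least $2$, so rounding does not affect any sign. The first row of Table 3 shows that $D_-(\xi_0,\xi_j)\ge0.04$.

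**Table 2.** Values of $10^4\,D_+(\xi_i,\xi_j)$.

| $i\backslash j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | 0 | 35 | 3 | 2 | 5 | 2 | 143 | 437 |
| 1 | | 166 | 183 | 202 | 141 | 21 | 31 | 183 |
| 2 | | | 235 | 281 | 213 | 63 | 37 | 126 |
| 3 | | | | 347 | 275 | 107 | 53 | 80 |
| 4 | | | | | 224 | 91 | 57 | 64 |
| 5 | | | | | | 22 | 34 | 51 |
| 6 | | | | | | | 79 | 96 |
| 7 | | | | | | | | 119 |

**Table 3.** Values of $10^4\,D_-(\xi_i,\xi_j)$.

| $i\backslash j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | 35580 | 14552 | 9780 | 5501 | 3033 | 1767 | 644 | 437 |
| 1 | | 8249 | 5590 | 3010 | 1556 | 879 | 256 | 183 |
| 2 | | | 3747 | 1926 | 940 | 529 | 144 | 126 |
| 3 | | | | 856 | 337 | 186 | 47 | 80 |
| 4 | | | | | 79 | 39 | 18 | 64 |
| 5 | | | | | | 11 | 18 | 51 |
| 6 | | | | | | | 69 | 96 |
| 7 | | | | | | | | 119 |

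The smallest positive entries are in the first row of Table 2, where the formula simplifies to
$$
D_+(\xi_0,\xi_j)=(1+x_j)(1+z_j)-4+L(1-c_j).
$$
For $j=2,3,4,5$, this equals exactly $0.0003286$, $0.0002046$, $0.000492$ and $0.00022$. The smallest entry outside that row is
$$
D_-(\xi_5,\xi_5)\approx4.558+0.260901-0.047238-\sqrt2\times3.373318\approx0.00107.\qquad∎
$$

## References

Bancal, J.-D., Navascués, M., Scarani, V., Vértesi, T., and Yang, T. H. (2015). Physical characterization of quantum devices from nonlocal correlations. *Physical Review A*, 91:022115.

Bardyn, C.-E., Liew, T. C. H., Massar, S., McKague, M., and Scarani, V. (2009). Device-independent state estimation based on Bell's inequalities. *Physical Review A*, 80:062327.

Cao, S., Zhang, X., Shi, F., and Zhao, Q. (2026). Size-independent robustness in multipartite Bell self-testing. arXiv:2608.30851.

Clauser, J. F., Horne, M. A., Shimony, A., and Holt, R. A. (1969). Proposed experiment to test local hidden-variable theories. *Physical Review Letters*, 23:880–884.

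Coopmans, T., Kaniewski, J., and Schaffner, C. (2019). Robust self-testing of two-qubit states. *Physical Review A*, 99:052123.

Halmos, P. R. (1969). Two subspaces. *Transactions of the American Mathematical Society*, 144:381–389.

Jha, P. K., Singh, R. K., and Pan, A. K. (2026). Probing the robustness of various self-testing protocols for multipartite entangled states. arXiv:2605.03518.

Jordan, C. (1875). Essai sur la géométrie à $n$ dimensions. *Bulletin de la Société Mathématique de France*, 3:103–174.

Kaniewski, J. (2016). Analytic and nearly optimal self-testing bounds for the Clauser–Horne–Shimony–Holt and Mermin inequalities. *Physical Review Letters*, 117:070402.

Kreindel, A. and Zabokritskiy, A. L. (2026). Optimal GHZ extraction from MABK violations. arXiv:2610.08516.

McKague, M., Yang, T. H., and Scarani, V. (2012). Robust self-testing of the singlet. *Journal of Physics A*, 45:455304.

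Popescu, S. and Rohrlich, D. (1992). Which states violate Bell's inequality maximally? *Physics Letters A*, 169:411–414.

Ruskai, M. B., Szarek, S., and Werner, E. (2002). An analysis of completely-positive trace-preserving maps on $\mathcal M_2$. *Linear Algebra and its Applications*, 347:159–187.

Salek, F. and Hayashi, M. (2026). Robust CHSH self-testing with finite-energy GKP states. arXiv:2608.11122.

Summers, S. J. and Werner, R. (1987). Maximal violation of Bell's inequalities is generic in quantum field theory. *Communications in Mathematical Physics*, 110:247–259.

Šupić, I. and Bowles, J. (2020). Self-testing of quantum systems: a review. *Quantum*, 4:337.

Valcarce, X., Sekatski, P., Orsucci, D., Oudot, E., Bancal, J.-D., and Sangouard, N. (2020). What is the minimum CHSH score certifying that a state resembles the singlet? *Quantum*, 4:246.

Valcarce, X., Zivy, J., Sangouard, N., and Sekatski, P. (2022). Self-testing two-qubit maximally entangled states from generalized Clauser–Horne–Shimony–Holt tests. *Physical Review Research*, 4:013049.
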